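\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hth}{H_{\mathrm{thick}}}
\newcommand{\Hne}{H_{\mathrm{neck}}}
\newcommand{\Htr}{H_{\mathrm{trigger}}}
\DeclareMathOperator{\Int}{Int}

\title{Free boundary flow with surgery via smooth limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haslhofer's theorem that mean curvature flow with surgery exists for mean-convex surfaces with free boundary in a convex domain, and either becomes extinct or converges to stable minimal surfaces. The main step is a continuity argument, which shows that flows with surgery inherit the local curvature estimate of the free boundary level set flow. As a result, all their blowup limits can be taken in $C^2$, and no geometric measure theory has to be developed for them.
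\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Surgery continues a mean curvature flow by finitely many explicit operations, in which thin necks are exchanged for caps and pieces of high curvature are thrown away. Such flows were constructed by Huisken--Sinestrari \cite{HS} for two-convex hypersurfaces of dimension at least three, and by Brendle--Huisken \cite{BH1,BH2} and Haslhofer--Kleiner \cite{HK} for mean-convex surfaces. A different notion of surgery, for closed mean-convex hypersurfaces of any dimension, was recently introduced by Sz\'ekelyhidi \cite{Sz}.

The constructions for surfaces start from Andrews' noncollapsing estimate \cite{And}, whose proof, to our knowledge, has not been extended to surfaces with free boundary. Haslhofer \cite{Has} nevertheless obtained a free boundary flow with surgery, which he and Ketover applied to minimal disks \cite{HKet}. Following the method of \cite{Has0}, he takes weak limits of flows with surgery. He then carries over to these limits the theory that Edelen, Haslhofer, Ivaki and Zhu \cite{EHIZ} had developed for the level set flow: monotonicity, one-sided minimization, the Bernstein and sheeting theorems, multiplicity one and partial regularity. We show that none of this has to be redone.

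Let $D$ be a smooth compact connected domain in a Riemannian three-manifold, whose boundary is nonempty and has positive second fundamental form. We prove the main theorem of \cite{Has} in the following form.

\begin{theorem}[existence and long-time behaviour]\label{thm_main}
Let $K_0\subset D$ be a smooth compact strictly mean-convex free boundary domain. For every sufficiently small $\delta>0$ there is a $\Theta<\infty$, such that for all $\HH=(\Hth,\Hne,\Htr)$ with
\begin{equation}\label{eq_param}
\Hth\geq\Theta,\qquad \Hne\geq 10\Hth,\qquad \Htr\geq\Theta\Hne,
\end{equation}
there exists a free boundary $(\delta,\HH)$-flow $\{K_t\}_{t\geq0}$ starting at $K_0$. It has finitely many surgery times. Either it becomes extinct in finite time, or as $t\to\infty$ it converges smoothly, with one or two sheets, to finitely many stable connected minimal surfaces with empty or free boundary.
\end{theorem}

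Here $\delta$ measures the quality of the necks. Surgery takes place when the mean curvature reaches $\Htr$, on necks of curvature $\Hne$; see Definition \ref{def_flow} and Remark \ref{rem_def}. We also recover the description of the high curvature regions.

\begin{theorem}[canonical neighborhoods]\label{thm_intro_can}
Consider a sequence of the flows from Theorem \ref{thm_main}, with $K_0$ and $\delta$ fixed and $\Theta\to\infty$, and points $X_j$ on them with $H(X_j)\to\infty$. After rescaling by $H(X_j)$, a subsequence converges to a shrinking sphere, a shrinking cylinder, a bowl, an ancient oval, the evolution of a standard cap preceded by a shrinking cylinder, or half of one of these.
\end{theorem}

The proof is organized around one inequality. Let $\rho(X)$ be the largest scale at which the flow is a single sheet of bounded curvature in a backwards parabolic ball around $X$. We show that
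\begin{equation}\label{eq_key}
\rho H\geq\alpha
\end{equation}
for some $\alpha>0$ independent of $\HH$. Suppose this fails along a sequence of flows with improving parameters, and stop each flow at its first failure. Up to that moment \eqref{eq_key} holds with $\alpha/4$, and this is enough to take limits in $C^2$. If the curvature at the bad points stays bounded, the limit is the level set flow. If it tends to infinity, the blowup limit is one of the models in Theorem \ref{thm_intro_can}. For $\alpha$ small enough both satisfy \eqref{eq_key} with $2\alpha$, a contradiction. The same limits then provide the necks.

Like \cite{Has}, we use the structure of the level set flow \cite{EHIZ} and the classification of ancient solutions \cite{BC,ADS}. We also quote two facts about smooth flows in $\R^3$ from \cite{HK0,HK}. These inputs are stated below, and none of them concerns flows with surgery. No result of \cite{Has,Has0} is used.

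Several ideas are borrowed. Arguing at a first failure, and bounding curvature at bounded distance by excluding cones, go back to Perelman \cite{Per}; see \cite{SW,HK} for mean curvature flow. The convexity argument is White's \cite{W1}, with surgeries treated as in \cite{HK}, which is also the source of the observation that a separating neck yields a line. Convergence to the level set flow originates with Head \cite{Head} and Lauer \cite{Lau}. The closest precursor of our strategy is the work of Daniels-Holgate \cite{DH}, who transfers information from a weak flow to flows with surgery, and then invokes Andrews' maximum principle and the estimates of \cite{HK}. The continuity argument for \eqref{eq_key} takes the place of both.

\section{Definitions and basic properties}

In this section, we recall the definitions from \cite{Has} and describe how the caps are glued in.

We write $d$ for the distance in $D$ and $B(x,r)$ for its balls. Boundaries and interiors of subsets are taken relative to $D$. The outward unit normals of $\partial K$ and $\partial D$ are $\nu$ and $n$, and $\lambda_1\leq\lambda_2$ are the principal curvatures of $\partial K$. At interior points we use normal coordinates. At points of $\partial D$ we use Fermi coordinates with values in $\R^3_+=\{x_1\geq0\}$, in which the free boundary condition is the Euclidean one. Blowups of $D$ converge to $\Omega=\R^3$ or $\Omega=\R^3_+$. A free boundary flow in $\R^3_+$ extends by reflection to a smooth flow in $\R^3$, its \emph{double}. Every smooth free boundary domain has a short-time evolution, which is continuous in $C^2$ at the initial time and smooth afterwards \cite{Sta}.

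Fix any $\Gamma\geq10$ and a \emph{standard cap} $K^{\mathrm{st}}\subset\R^3$. This is a smooth convex domain of revolution about the $z$-axis, with radius $1-f(z)$ at height $z$, where $f=0$ for $z\leq0$ and $f(z)=e^{-1/z}$ for small $z>0$. We require that $H\geq1/2$, and that the part $\{z>0\}$ is strictly convex and lies in $B_2(0)$. It can be obtained by rounding off the union of a half-infinite cylinder and a hemisphere.

\begin{definition}[strong $\delta$-neck]
A flow has a \emph{strong $\delta$-neck} with center $p$ and radius $s$ at time $t_*$ if, in coordinates at $p$, the flow $\{s^{-1}K_{t_*+s^2t}\}_{t\in(-1,0]}$ is $\delta$-close in $C^{\lfloor1/\delta\rfloor}$ in $B_{1/\delta}(0)$ to the shrinking solid cylinder about the $x_3$-axis that has radius $1$ at $t=0$. Either $B(p,s/\delta)$ is disjoint from $\partial D$, or $p\in\partial D$ and all sets are intersected with $\R^3_+$. In the second case one speaks of half necks and half caps; for us the words neck and cap cover both cases. The \emph{solid neck} is $K_{t_*}\cap B(p,s/\delta)$, and its \emph{disc} is its cross-section $\{x_3=0\}$.
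\end{definition}

\begin{definition}[replacement by standard caps]\label{def_caps}
A strong $\delta$-neck with $\delta\leq\frac1{100\Gamma}$ is \emph{replaced by a pair of standard caps} if the domain $K^-$ is changed to a smooth free boundary domain $K^\sharp\subseteq K^-$ such that:
\begin{enumerate}[(a)]
\item $K^\sharp=K^-$ outside the \emph{surgery ball} $B=B(p,5\Gamma s)$.
\item $|\nabla^\ell A|\leq C_\ell s^{-1-\ell}$ on $\partial K^\sharp\cap B$ for all $\ell\geq0$.
\item If $\lambda_1<0$ at $p_\sharp\in\partial K^\sharp\cap B$, then $\frac{\lambda_1}{H}(p_-)\leq\frac{\lambda_1}{H}(p_\sharp)$ for some $p_-\in\partial K^-\cap B$.
\item In $B_{10\Gamma}(0)$, the domain $s^{-1}K^\sharp$ is $\delta'(\delta)$-close to two facing standard caps at distance $\Gamma$ from the origin, where $\delta'(\delta)\to0$ as $\delta\to0$.
\end{enumerate}
\end{definition}

\begin{definition}[free boundary flow with surgery]\label{def_flow}
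A \emph{free boundary $(\delta,\HH)$-flow} consists of finitely many consecutive smooth strictly mean-convex free boundary flows, its \emph{stages}, with $H\leq\Htr$. A stage ends exactly when $H=\Htr$ somewhere. On its last slice $K_t^-$ we call the points with $H=\Htr$ \emph{trigger points} and those with $H\leq\Hth$ \emph{thick points}. At such a time:
\begin{enumerate}[(a)]
\item A minimal collection of disjoint strong $\delta$-necks of radius $s=\Hne^{-1}$, which separates the trigger points from the thick points in $K_t^-$, is replaced by pairs of standard caps. This gives $K_t^\sharp$.
\item The first slice $K_t^+$ of the next stage arises from $K_t^\sharp$ by discarding exactly those components on which $H>\Hth$ everywhere. Exactly one of any two facing caps is discarded.
\item If one of the necks is a strong $\hat\delta$-neck with $\hat\delta<\delta$, then Definition \ref{def_caps}(d) holds for it with $\hat\delta$.
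\end{enumerate}
\end{definition}

\begin{remark}[thresholds]\label{rem_def}
In \cite[Definition 2.4]{Has} the threshold in (b) is $\Hne/10$, whereas we follow \cite{HK} and use $\Hth$. We keep the thresholds in (a) and (b) equal because a component with trigger points but no thick points receives no neck from a minimal collection, and so has to be discarded. Theorem \ref{thm_main} allows every ratio $\Hne/\Hth\geq10$. The ratio $10$ gives a flow that satisfies the definition in \cite{Has} exactly, and its necks also separate the trigger points from $\{H\leq h\}$ for every $h\leq\Hne/10$. Large ratios give the regime $\Htr\gg\Hne\gg\Hth$.
\end{remark}

The following construction uses the exponential bending familiar from \cite{HS}.

\begin{proposition}[gluing]\label{prop_glue}
If $\delta$ and $s$ are small enough, every strong $\delta$-neck of radius $s$ can be replaced by a pair of standard caps, such that Definition \ref{def_flow}(c) holds and $\frac14\leq sH\leq C$ on $\partial K^\sharp\cap B(p,40\Gamma s)$. If $s\to0$ and the rescaled necks converge to some round cylinder, then the caps converge to standard caps of the radius of that cylinder.
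\end{proposition}

\begin{proof}
Rescale so that $s=1$. Take a round cylinder that is closest to $\partial K^-$ in Hausdorff distance in $B_{10\Gamma}(0)$, with axis in $\partial\R^3_+$ in the case of a half neck. After a similarity that is $O(\delta)$-close to the identity, it is the unit cylinder about the $z$-axis, and $\partial K^-$ is the radial graph of a function $v(\theta,z)$ close to $1$. For a half neck, the free boundary condition says that $\partial_\theta v=0$ along the two edges.

Translate $z$ so that $K^{\mathrm{st}}$ points towards the center, with its tip at distance $\Gamma$. Fix a small $\eps>0$, and a cutoff function $\chi(z)$ equal to $1$ for $z\leq\eps$ and to $0$ for $z\geq2\eps$. Replace $v$ by
\begin{equation}
v^\sharp=1+\chi(v-1)-f .
\end{equation}
Do the same from the other side, and delete what lies between the two tips. This preserves the free boundary condition. Moreover $v^\sharp\leq v$, since $|v-1|\leq f$ for $z\geq\eps$ if $\delta$ is small. Interior estimates on the strong neck give the derivative bounds. The new surface differs from the standard caps only through the similarity and the term $\chi(v-1)$. This gives all assertions except Definition \ref{def_caps}(c).

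For $z\geq\eps$ the new surface is $C^2$-close to a compact strictly convex piece of the cap, so $\lambda_1>0$ there. For $0<z\leq\eps$ we have $v^\sharp=v-f$ and $f+f'\leq C\eps^2f''$. In a nearly cylindrical orthonormal frame, the second fundamental form at $(\theta,z)$ therefore changes by $f''(e_z\otimes e_z+E)$, where $|E|$ is small if $\eps,\delta$ and the original radius $s$ are. Throughout this change the eigenvalue $\lambda_1$ is simple, with eigenvector close to $e_z$. Hence $\lambda_1^\sharp\geq\lambda_1$ and $H^\sharp\geq H>0$. If $\lambda_1^\sharp<0$, this gives $\lambda_1/H\leq\lambda_1^\sharp/H^\sharp$.
\end{proof}

\begin{convention}\label{conv}
We fix $K_0$, a small $\delta$, and a time $T<\infty$. All surgeries are performed as in Proposition \ref{prop_glue}. By a \emph{sequence of flows} $\K^j$ we mean $(\delta,\HH^j)$-flows starting at $K_0$ and defined on intervals $[0,T_j]\subseteq[0,T]$, where $\HH^j$ satisfies \eqref{eq_param} with $\Theta\to\infty$. We write $s_j=1/\Hne^j$. Both $K_t^-$ and $K_t^+$ count as time slices, and a flow may end with either. On a fixed interval $[0,2t_0]$ all these flows agree with the smooth evolution of $K_0$, so we will only have to study times $t\geq t_0$.
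\end{convention}

\begin{proposition}[basic properties]\label{prop_basic}
For $\Theta$ large enough the following hold.
\begin{enumerate}[(a)]
\item Cut $K_t^-$ into \emph{pieces} along the discs of a minimal separating collection. Of the two pieces adjacent to a disc, one contains a trigger point and is discarded, and the other contains a thick point and is kept. Moreover, $H<\Htr$ on $\partial K_t^+$.
\item The centers of any two surgeries have distance at least $20\Gamma s$.
\item $H\geq c(D,K_0,T)>0$ for $t\leq T$.
\item If $K$ is a smooth free boundary domain, $q\in\Int K$, and $y\in\partial K$ is nearest to $q$, then $H(y)\leq C(D)/\min\{d(q,y),1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Separation means that no piece contains points of both types. By minimality this fails when two adjacent pieces are merged. The caps satisfy $\Hth<H<\Htr$, so a piece is kept exactly if it contains a thick point.

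(b) Simultaneous necks are disjoint. A later neck centered in $B(p,20\Gamma s)$ would be a tube inside the solid neck at $p$, long enough to cross its disc. But that disc has been removed.

(c) We have $\partial_tH\geq\Delta H-CH$, and $\partial_nH=A_{\partial D}(\nu,\nu)H>0$ along $\partial D$. Since $H\geq\Hne/4$ on the caps, the maximum principle applies across all stages.

(d) By convexity of $D$, a shortest path from $q$ to $y$ is a geodesic that meets $\partial D$ at most at its endpoints, and transversally. If $y\in\partial D$, moving $y$ along $\partial K$ in the direction $-n$ would shorten it. So $y\notin\partial D$, and we can compare $\partial K$ with a geodesic sphere touching it at $y$ from inside.
\end{proof}

\section{The regularity scale}

In this section, we introduce the quantity $\rho$ and estimate it on the model solutions. To compare normals at different points, we embed $D$ isometrically in some Euclidean space.

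\begin{definition}[regularity scale]
For $x\in D$, the \emph{regularity scale} $\rho(x,t)$ is the supremum of all $r>0$ such that every slice $K$ with time in $[t-r^2,t]$, up to and including the given one, satisfies
\begin{equation}\label{eq_rho}
|\nu(y)-\nu(z)|\leq\frac{d(y,z)}{r},\qquad |\langle\nu(y),n(w)\rangle|\leq\frac{d(y,w)}{r}
\end{equation}
for all $y,z\in\partial K\cap B(x,r)$ and $w\in\partial D\cap B(x,r)$. A sequence of flows is \emph{controlled} if there is a $\beta>0$ such that $\rho H\geq\beta$ on $\partial K_t^j$ for all $j$ and $t$.
\end{definition}

The function $\rho$ is $1$-Lipschitz in $x$, and $|\lambda_i|\leq1/\rho$. So along a controlled sequence $\rho$ and $1/H$ are comparable. The two quotients bounded in \eqref{eq_rho} vary continuously with $K$ in $C^2$, because their numerators vanish where their denominators do. Hence, if \eqref{eq_rho} holds for $K$ and $r$, it holds for any given $r'<r$ and all $C^2$-nearby domains and nearby centers. It follows that $\rho$ is continuous on each stage, and that
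\begin{equation}\label{eq_lsc}
\liminf_{j\to\infty}\rho(X_j)\geq\rho(X)
\end{equation}
whenever flows converge in $C^2_{\mathrm{loc}}$ and $X_j\to X$.

\begin{lemma}[local estimates]\label{lem_local}
There is a $c>0$ with the following property. Let $x\in\partial K_t$ with $t\geq t_0$, and let $r\leq\min\{\rho(x,t),c\}$. Let $t'$ be the last time in $[t-r^2,t]$ at which a surgery ball meets $B(x,r/2)$, and set $t'=t-r^2$ if there is none. Then in $B(x,cr)$, from time $\max\{t',t-c^2r^2\}$ to time $t$, the domain is the subgraph of a single function. This function satisfies scale invariant parabolic $C^{2,1/2}$ bounds, and bounds of all orders away from time $t'$. If there is such a surgery, with center $p$, then $r\leq20\Gamma s$ and $B(x,r)\subseteq B(p,40\Gamma s)$.
\end{lemma}

\begin{proof}
If $r>20\Gamma s$, then $B(x,r)$ contains points of the neck, where $\lambda_2\approx1/s$. This contradicts \eqref{eq_rho} and proves the last assertion. In particular, after such a surgery the slice has derivative bounds at scale $r$ in $B(x,r)$.

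By \eqref{eq_rho}, in a ball of radius comparable to $r$ the normal is close to a coordinate direction, which we can take tangent to $\partial D$ if $\partial D$ is nearby. Lines in this direction can only leave the domain. So the domain is a subgraph there, with Hessian bounded by $C/r$. It is connected and contains $x$, so it is not discarded. The graph solves a uniformly parabolic equation, with a Neumann condition on $\partial D$, and Schauder estimates give the claim.
\end{proof}

\begin{corollary}[local limits]\label{cor_local}
Let $X_j$ be boundary points of a controlled sequence with $H(X_j)\to\infty$. Rescale so that $X_j=(0,0)$ and $H(X_j)=1$. Along a subsequence one of the following holds.
\begin{enumerate}[(i)]
\item The flows converge smoothly in a backwards parabolic ball around the origin that is free of surgeries.
\item There are surgeries with centers $p_j$ at times $t_j'\to0$, and points of $\partial K^{j,+}_{t_j'}\cap B(p_j,40\Gamma s_j)$ at which the principal curvatures have the same limits as at $X_j$. In particular, the rescaled radii $s_j$ stay away from $0$ and $\infty$.
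\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_local} with $r=\beta$. If $t_j'\to0$, use the H\"older bound for the second fundamental form and Proposition \ref{prop_glue}.
\end{proof}

\begin{lemma}[effect of surgery]\label{lem_jump}
There is an $\alpha_0>0$, such that if $\rho H\geq\alpha$ on $\partial K_t^-$ for some $\alpha\leq\alpha_0$, then $\rho H\geq\alpha/2$ on $\partial K_t^+$.
\end{lemma}

\begin{proof}
Within distance $20\Gamma s$ of a surgery center, the strong neck and the explicit caps give $\rho H\geq\alpha_0$. Let $x\in\partial K_t^+$ be any other point. Before the surgery, $\rho(x,t)\leq d(x,p)+2s$ for every center $p$. Hence $B(x,\rho(x,t)/2)$ misses all surgery balls. Discarding only removes conditions from \eqref{eq_rho}, so $\rho$ drops by at most a factor $2$.
\end{proof}

A mean-convex flow in $\R^3$ is \emph{$a$-noncollapsed} if every boundary point has interior and exterior tangent balls of radius $a/H$. We use the following facts.
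\begin{enumerate}[(M1)]
\item Every smooth ancient convex noncollapsed flow in $\R^3$ with $H>0$ is a shrinking sphere, a shrinking cylinder, the bowl, or the ancient oval \cite{BC,ADS}. These four flows are noncollapsed and exhaust $\R^3$ as $t\to-\infty$. On the bowl, $H$ decreases to zero as a function of height.
\item The evolution of $K^{\mathrm{st}}$ is unique and exists on $[0,\frac12)$. It is convex and noncollapsed, and has bounded curvature on compact time intervals \cite[Proposition 3.8]{HK}. By the maximum principle it satisfies $H\geq1/2$.
\item If a smooth flow is $a$-noncollapsed in the backwards parabolic ball of radius $r$ around a point with $H\leq1/r$, then $|A|\leq C(a)/r$ in the one of radius $c(a)r$ \cite[Theorem 1.8]{HK0}.
\end{enumerate}

The \emph{standard solution} is the shrinking cylinder, replaced by $K^{\mathrm{st}}$ when its radius is $1$, followed by the evolution of $K^{\mathrm{st}}$. A \emph{model} is, up to scaling and rigid motion, one of the flows in (M1), or the standard solution, or the half of one of these cut off by a plane of symmetry. There is an $\alpha_{\mathrm{mod}}>0$ such that
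\begin{equation}\label{eq_models}
\rho H\geq\alpha_{\mathrm{mod}}\qquad\textrm{on every model.}
\end{equation}
Indeed, the evolution of the cap has bounded geometry and $H\geq1/2$ on $[0,\frac14]$. In all other cases (M3) and noncollapsing give \eqref{eq_rho} with $r=c/H$. Passing to a half decreases $\rho$ by at most a factor $3$, as one sees by taking $z$ in \eqref{eq_rho} to be the mirror image of $y$.

\section{Comparison with the free boundary level set flow}

In this section, we deal with the points of bounded curvature.

A \emph{smooth subsolution} is a smooth compact family of domains $S_t\subset D$ that moves inwards at least as fast as by mean curvature, and satisfies $\langle\nu,n\rangle\geq0$ along $\partial D$. A family of closed sets \emph{avoids} it if, once disjoint from it, it stays so. The level set flow $F_t(E)$ is the largest family starting at $E$ that avoids all smooth subsolutions. It agrees with smooth flows, has the semigroup property, and keeps disjoint sets disjoint. The flow $\L=\{L_t=F_t(K_0)\}$ satisfies $L_{t_2}\subseteq\Int L_{t_1}$ for $t_2>t_1$. For all this see \cite[Section 3]{EHIZ}.

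\begin{theorem}[{\cite[Theorems 1.2, 1.5, 1.6 and Corollary 1.3]{EHIZ}}]\label{thm_ehiz}
\leavevmode
\begin{enumerate}[(a)]
\item For $t\leq T$, the mean curvature has a positive lower bound on the regular part of $\L$.
\item Every limit flow of $\L$ has multiplicity one and is, after doubling if necessary, a static plane or one of the flows in (M1).
\item Either $L_t=\emptyset$ for large $t$, or $\partial L_t$ converges smoothly for $t\to\infty$, with one or two sheets, to finitely many stable connected minimal surfaces with empty or free boundary.
\end{enumerate}
\end{theorem}

By the local regularity theorem \cite{W2,Ede}, the convergence to a static plane or half plane in (b) is smooth. In particular, a point near which $\L$ is smooth backwards in time is regular, since its tangent flows must be static. We define $\rho$ for $\L$ as before, requiring in addition that the parabolic ball contains no singular points.

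\begin{lemma}[regularity scale of the level set flow]\label{lem_L}
There is an $\alpha_\L>0$ such that $\rho H\geq\alpha_\L$ at all regular points of $\L$ with $t\leq T$.
\end{lemma}

\begin{proof}
Suppose $\rho H(X_i)\to0$. By Theorem \ref{thm_ehiz}(a) we have $\rho(X_i)\to0$. Rescale so that $\rho(X_i)=1$ and pass to a limit flow. By Lemma \ref{lem_local} (local estimates) it is smooth in a backwards neighborhood of the origin, with $H(0,0)=0$. By Theorem \ref{thm_ehiz}(b) it is a static plane or half plane. Then the convergence is smooth, and \eqref{eq_lsc} contradicts $\rho(X_i)=1$.
\end{proof}

\begin{proposition}[convergence to the level set flow]\label{prop_conv}
Let $\K^j$ be a sequence of flows, and let $t_j\leq T_j$ converge to $t$. Then $K^j_{t_j}\subseteq L_{t_j}$. For each $\tau<t$ we have $L_t\subseteq K^j_\tau$ for large $j$. Each compact subset of $\Int L_t$ lies in $K^j_{t_j}$ for large $j$.
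\end{proposition}

\begin{proof}
Smooth flows avoid smooth subsolutions, and surgery makes the domain smaller. This gives the first inclusion. Next, fix a smooth subsolution $\{S_\tau\}_{\tau\in[a,b]}$. We claim that for large $j$ and any $\eta$,
\begin{equation}\label{eq_barrier}
S_a\subset\Int K^j_{a+\eta}\quad\Longrightarrow\quad S_\tau\subset\Int K^j_{\tau+\eta}\quad\textrm{as long as both are defined.}
\end{equation}
Only the surgery times need attention. At small scales $S_\tau$ looks like a half space or a wedge of angle at least $\pi/2$. So there is an $r_S>0$, such that for all $x\in S_\tau$ and $r\leq r_S$ the component of $x$ in $S_\tau\cap B(x,r)$ contains a ball of radius $r/10$. Taking $r=100s_j$ shows that $S_\tau$ meets no surgery ball. Taking $r=r_S$ and using Proposition \ref{prop_basic}(d) shows that it meets no discarded component. This proves \eqref{eq_barrier}.

Let $u_j(x)=\sup\{\tau\leq t_j:x\in K^j_\tau\}$ on $K_0$, and $u_j=0$ elsewhere. This function is continuous, is constant on the sets removed by surgery, and has gradient of length $1/H$ where the flow passes smoothly. By Proposition \ref{prop_basic}(c) we may assume that $u_j\to u$ uniformly. Set $E_\tau=\{u\leq\tau\}$ for $\tau<t$, so that $E_0=D\setminus\Int K_0$.

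The family $E_\tau$ avoids smooth subsolutions. Indeed, suppose $b<t$ and $S_a\cap E_a=\emptyset$. Then $u_j>a+\eta$ on $S_a$ for some small $\eta>0$ and all large $j$. By \eqref{eq_barrier} we get $u\geq\tau+\eta$ on $S_\tau$, as required. Consequently $E_\tau\subseteq F_\tau(E_0)$. Since $E_0$ is disjoint from $L_{t-\tau}$, the set $E_\tau$ is disjoint from $F_\tau(L_{t-\tau})=L_t$. Thus $u>\tau$ on $L_t$, which is the second assertion.

The third follows by applying \eqref{eq_barrier}, on a short time interval, to small shrinking balls in $\Int L_t$. We take them disjoint from $\partial D$ or centered on it, so that they are subsolutions by convexity of $D$.
\end{proof}

\begin{proposition}[points of bounded curvature]\label{prop_bounded}
Let $\K^j$ be controlled.
\begin{enumerate}[(a)]
\item The flows, as far as they are defined, converge smoothly to $\L$ near every regular point of $\L$.
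\item If $H(X_j)$ is bounded, then $\liminf\rho H(X_j)\geq\alpha_\L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(y,t)$ be regular and $t_j\to t$. Choose $q$ at small distance $\eps$ from $y$, on a curve in $D$ that leaves $y$ in the direction $-\nu$. The points of $\partial L_t$ nearest to $q$ lie within $o(\eps)$ of $y$. By Proposition \ref{prop_conv}, nearest points $y_j\in\partial K^j_{t_j}$ subconverge to one of them. Proposition \ref{prop_basic}(d) gives $\rho(y_j,t_j)\geq\beta\eps/C$. Fixing $\eps$ small, we infer that $\liminf\rho(y,t_j)>0$. Since $s_j\to0$, Lemma \ref{lem_local} gives smooth convergence near $(y,t)$, and Proposition \ref{prop_conv} identifies the limit.

(b) We may assume $X_j\to X$. Since $\rho(X_j)$ is bounded below, the flows converge smoothly in a backwards neighborhood of $X$, and the limit is $\L$ by Proposition \ref{prop_conv}. So $X$ is a regular point of $\L$. By (a) and Proposition \ref{prop_conv}, the convergence is smooth in every backwards parabolic ball around $X$ of radius less than $\rho(X)$. Now apply \eqref{eq_lsc} and Lemma \ref{lem_L}.
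\end{proof}

\section{Convexity and compactness}

In this section, we show that blowups of the time slices of a controlled sequence are smooth and convex. We need a standard consequence of the strong maximum principle.

\begin{lemma}[rigidity]\label{lem_smp}
Consider a smooth flow with $H>0$ in a backwards parabolic ball in $\R^3$. If $\lambda_1/H$ attains a nonpositive minimum at the center, then $\lambda_1=0$ there, and the derivative of $H$ in the null direction vanishes.
\end{lemma}

\begin{proof}
Near the center $\lambda_1<\lambda_2$, and in a principal frame
\begin{equation}
\Big(\partial_t-\Delta-\frac2H\langle\nabla H,\nabla\,\cdot\,\rangle\Big)\frac{\lambda_1}{H}=\frac{2\sum_k(\nabla_kA_{12})^2}{H(\lambda_2-\lambda_1)} .
\end{equation}
By the strong maximum principle $\lambda_1/H$ is constant nearby, so $\nabla_kA_{12}=0$. This says that the principal frame is parallel, so $\lambda_1\lambda_2=0$. Hence $\lambda_1\equiv0$, and the Codazzi equation gives $\nabla_1H=\nabla_2A_{12}=0$.
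\end{proof}

\begin{proposition}[convexity]\label{prop_convex}
If $X_j$ are boundary points of a controlled sequence and $H(X_j)\to\infty$, then $\liminf\frac{\lambda_1}{H}(X_j)\geq0$.
\end{proposition}

\begin{proof}
Let $\gamma\geq-1/\beta$ be the infimum of the limits of $\frac{\lambda_1}{H}(X_j)$, over all subsequences and all such choices of points. By a diagonal argument it is attained. Suppose $\gamma<0$, and apply Corollary \ref{cor_local} (local limits). In case (ii), Definition \ref{def_caps}(c) lets us replace $X_j$ by presurgery points in the strong neck, without increasing the limit of $\lambda_1/H$. These points are in case (i). We thus obtain a smooth limit flow, on which $\lambda_1/H\geq\gamma$ with equality at the origin. After doubling if necessary, this contradicts Lemma \ref{lem_smp}.
\end{proof}

\begin{proposition}[compactness of time slices]\label{prop_slices}
Let $K^j$ be time slices of a controlled sequence that contain balls $B(q_j,r_j)$ with $r_j\to0$. Rescale by $1/r_j$. Then, along a subsequence, $q_j\to q\in\Omega$, and there is a closed convex set $U\subseteq\Omega$ containing $q$ with the following properties. Near every point of $U$ the domains $K^j$ converge to $U$ in $C^2$, and near every point of $\partial U$ the rescaled $\rho$ is bounded below. If $U$ meets $\partial\Omega$, then its double is convex.
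\end{proposition}

\begin{proof}
We may assume that the rescaled $1$-Lipschitz functions $d(\cdot,D\setminus K^j)$ and $\rho$ converge locally uniformly to limits $h$ and $\rho_\infty$, possibly infinite. If $h\equiv\infty$, take $U=\Omega$. Otherwise, extend both functions to $\R^3$ by reflection if $\Omega=\R^3_+$, and let $V$ be the component of $\{h>0\}$ containing $q$. Call $z\in\partial V$ \emph{regular} if $\rho_\infty(z)>0$. Near a regular point the convergence is in $C^2$ by Lemma \ref{lem_local}, and $\partial V$ is a graph with $\lambda_1\geq0$ by Proposition \ref{prop_convex}. (Where the rescaled $H$ tends to zero, so does $|A|\leq CH$.) It suffices to show that $V$ is convex and that all its boundary points are regular. Then $U=\overline V\cap\Omega$ has the stated properties.

If $z\in\partial V$ is nearest to $y\in V$, then
\begin{equation}\label{eq_touch}
\rho_\infty(z)\geq c\,h(y).
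\end{equation}
Indeed, $z$ is the only boundary point nearest to $(y+z)/2$. It is therefore a limit of nearest points of $\partial K^j$, to which Proposition \ref{prop_basic}(d) applies.

In particular $z$ is regular, so near $z$ the set $V$ lies on one side of its tangent plane. Hence, near $y$, the function $h$ is at most the distance to this plane, with equality at $y$. Having an affine upper support function near each point, $h$ is concave on every segment in $V$. So the set of pairs $(y,y')\in V\times V$ with $[y,y']\subset V$ is closed in $V\times V$. It is also open and nonempty, and thus $V$ is convex.

Suppose now that $\rho_\infty(z)=0$ for some $z\in\partial V$. Let $\mathcal C$ be the tangent cone of $V$ at $z$. Choose $y\in\Int\mathcal C$ for which the vertex is not a nearest boundary point. This is possible, because if the vertex is nearest to some interior point, then $\mathcal C$ is a half space. Let $w_\mu\in\partial V$ be nearest to $z+\mu y$. Along some sequence $\mu\to0$ we have $(w_\mu-z)/\mu\to w\in\partial\mathcal C\setminus\{0\}$. By \eqref{eq_touch} and the Lipschitz property,
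\begin{equation}
c\mu\leq\rho_\infty(w_\mu)\leq C\mu .
\end{equation}
Rescale the flows by a further factor $1/\mu_j$, where $\mu_j\to0$ slowly. If the neck radii tended to zero at the old scale, we can arrange that they still do. Otherwise, along a subsequence, they now tend to infinity. Either way we are in case (i) of Corollary \ref{cor_local}. We obtain a smooth flow in a backwards neighborhood of $(w,0)$, with $H>0$ and $\lambda_1\geq0$, whose last slice is a piece of $\partial\mathcal C$. The ray through $w$ is a null direction, and $H$ is homogeneous of degree $-1$ along it. This contradicts Lemma \ref{lem_smp} (rigidity).
\end{proof}

\section{Canonical neighborhoods and existence theorem}

In this section, we identify the blowup limits of controlled sequences, deduce that every sequence is controlled, and construct the flow.

\begin{theorem}[blowup limits]\label{thm_can}
Let $X_j$ be boundary points of a controlled sequence with $H(X_j)\to\infty$. Rescale so that $X_j=(0,0)$ and $H(X_j)=1$. Then, for $t\leq0$, a subsequence converges to a model. The convergence is in $C^2_{\mathrm{loc}}$, and smooth except just after a surgery. If the model contains a cap, its radius is at most twice the limit of the rescaled $s_j$.
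\end{theorem}

\begin{proof}
We may assume that the rescaled $s_j$ converge to some $s\in[0,\infty]$. By Lemma \ref{lem_local}, the last slices contain a fixed ball $B(q,c)$ next to the origin, and hence so do all earlier slices. Let $U^j_t(R)$ be the component of $q$ in $K^j_t\cap B(q,R)$. Proposition \ref{prop_slices} applies to every sequence of slices with $t\in[-R^2,0]$. So $\rho$ is bounded below on $\partial K^j_t\cap U^j_t(R)$, uniformly in $j$ and in such $t$.

By Lemma \ref{lem_local} and a diagonal argument, these components converge in $C^2_{\mathrm{loc}}$ to a nested family of convex sets $U_t$, with $H(0,0)=1$. This family evolves smoothly, apart from the surgeries whose balls meet $U^j_t(R)$ for some fixed $R$ and bounded $t$. We call these \emph{visible}, and order them as in the approximating flows.

If $\Omega=\R^3_+$, we double the slices that meet $\partial\Omega$. By convexity such a double contains the ball of radius $c$ around the projection of $q$ to $\partial\Omega$. So the property of meeting $\partial\Omega$ cannot be lost under smooth evolution, and the doubles evolve smoothly as well.

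\emph{Step 1: before the first visible surgery, the limit is a model.} If $H=0$ at a point of the limit, then $\rho=\infty$ there, and the slice is a half space after doubling. A smooth nested flow starting at a half space or at $\R^3$ is static, by comparison with large spheres. Such a flow can neither develop a neck nor reach $H(0,0)=1$. Thus, on an initial time interval without visible surgeries, $\partial U_t\neq\emptyset$ and $H>0$. The flow is noncollapsed since $\rho H\geq\beta$, so (M1) applies. If $\Omega=\R^3_+$, the slices do meet $\partial\Omega$, because the flows in (M1) exhaust $\R^3$.

If $s=0$, no surgery is visible, by the lower bound for $\rho$. If $s=\infty$ and a surgery is visible, then it is the only one by Proposition \ref{prop_basic}(b). After it the limit starts from a half space or $\R^3$, which we have just excluded. So we may assume $0<s<\infty$. For a visible surgery, let $U^\mp$ be the limits of the slices just before and after it. Its discs converge to compact planar cross-sections of $U^-$. Recall that a closed convex set with a compact cross-section contains a line if both sides of the cross-section are unbounded.

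\emph{Step 2: if $U^-$ contains a line, the surgery is the first visible one, and it produces the standard solution.} All earlier slices contain the line and hence split off an $\R$-factor. A slice just after a visible surgery has a strictly convex point, so there is no earlier one. By Step 1, $U^-$ is a round cylinder, or a half cylinder with axis in $\partial\Omega$. It has no trigger or thick points, so by Proposition \ref{prop_basic}(a) it carries just one of the necks. By Proposition \ref{prop_glue} (gluing), $U^+$ is a standard cap of radius at most $2s$. By (M2) the limit is the standard solution, or half of it, up to the next visible surgery.

\emph{Step 3: $U^-$ always contains a line.} Since $\Htr^j/\Hne^j\to\infty$, trigger points escape to infinity. So by Proposition \ref{prop_basic}(a), every disc has an adjacent piece that is unbounded and discarded. Suppose $U^-$ contains no line. Then the other side of the disc is bounded, and it contains a limit of thick points, at which $H\leq\frac1{10s}$.

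At any earlier visible surgery, the piece containing $q$ is kept, and it is unbounded because it contains $U^-$. Some disc separates it from an unbounded discarded piece, so Step 2 applies to that surgery. By Steps 1 and 2, it follows that $U^-$ is a slice of a noncompact model. On a cylinder $H$ is constant. On a bowl, $H$ on the bounded side is at least its minimum along the disc. On the standard solution $H\geq\frac1{4s}$. In each case $H>\frac1{10s}$ on the bounded side, a contradiction.

Thus $U_t$ is a model. Finally, $K^j_t$ has no other components at bounded distance. Indeed, any given ball of $\Omega$ lies in $U_t$ for $t\ll0$. A point of it can leave $U^j_t$ only by being passed by the boundary, cut out, or discarded with the second cap. In each case it leaves $K^j_t$ for good.
\end{proof}

We can now carry out the continuity argument.

\begin{theorem}[local curvature estimate]\label{thm_est}
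Set $\alpha=\frac12\min\{\alpha_0,\alpha_{\mathrm{mod}},\alpha_\L\}$. For every sequence of flows, $\rho H\geq\alpha$ holds on all of $\partial\K^j$ for large $j$.
\end{theorem}

\begin{proof}
Suppose this fails along a subsequence. The estimate holds at time $0$ by Lemma \ref{lem_L}. The minimum of $\rho H$ over a slice is continuous on each stage, and Lemma \ref{lem_jump} controls its jumps. So we can stop each flow at or shortly after its first failure, in such a way that $\rho H\geq\alpha/4$ everywhere, but $\rho H(X_j)<\alpha$ at some point $X_j$. The stopped sequence is controlled.

If $H(X_j)$ is bounded along a subsequence, then Proposition \ref{prop_bounded}(b) gives $\liminf\rho H(X_j)\geq2\alpha$ along it. If $H(X_j)\to\infty$, then the same follows from Theorem \ref{thm_can} (blowup limits) together with \eqref{eq_lsc} and \eqref{eq_models}. Both cases contradict the choice of $X_j$.
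\end{proof}

\begin{proposition}[separating necks]\label{prop_necks}
Suppose each $\K^j$ ends with a slice $K^j$ that has trigger points. Then, for large $j$, any maximal disjoint collection of strong $\delta$-necks of radius $s_j$ in $K^j$ separates the trigger points from the thick points.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there is a path $\gamma_j$ in $K^j$ from a trigger point to a thick point that avoids all discs. Choose it with length within $s_j$ of the infimum over such paths. Let $x_j$ be the first point of $\gamma_j$ that has a nearest boundary point $y_j$ with $H(y_j)\leq\Hne^j$. Being a limit of earlier points, $x_j$ also has a nearest boundary point $y_j'$ with $H(y_j')\geq\Hne^j$. By Proposition \ref{prop_basic}(d), $d(y_j,y_j')\leq C/H(y_j')$. By Theorems \ref{thm_est} and \ref{thm_can} the two curvatures are therefore comparable, and after rescaling by $\Hne^j$ around $x_j$ the flows converge to a model. Let $U$ be its last slice.

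On $\partial U$ there is a point with $H\leq1$. The trigger point escapes to infinity, and every point of $\gamma_j$ before $x_j$ is within bounded distance of a boundary point with $H\geq1$. So $\{H\geq1\}\subseteq\partial U$ is unbounded. This excludes the sphere, the oval and the bowl. Hence, up to taking halves, $U$ is a cylinder of radius $1$, or a slice of the standard solution with $H\geq1/4$ inside a cylinder of radius $2$. In particular, the thick endpoint of $\gamma_j$ escapes to infinity as well.

Suppose both halves of $\gamma_j$ escape through the same end of $U$. Then no disc crosses this end far out. Joining the two halves there by a short segment would shorten $\gamma_j$ by more than $s_j$, which is impossible. So $U$ has two ends, and $\gamma_j$ runs from one to the other. Thus the limit is a shrinking cylinder, or a half cylinder with axis in $\partial\Omega$, of final radius $1$. For large $j$ there is then a strong $\delta$-neck of radius $s_j$ near $x_j$. By maximality it meets a neck of the collection. The disc of that neck converges to a cross-section of $U$, so $\gamma_j$ crosses it. This is a contradiction.
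\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_intro_can}]
Fix $T$, to be specified below. By Theorem \ref{thm_est} and Proposition \ref{prop_necks}, there is a $\Theta$ such that their conclusions hold for every flow on a subinterval $[0,T']$ of $[0,T]$ whose parameters satisfy \eqref{eq_param}.

Run the smooth flow. As long as $H\leq\Htr$ we have $\rho\geq\alpha/\Htr$, so by Lemma \ref{lem_local} no singularity forms. When $H$ reaches $\Htr$, Proposition \ref{prop_necks} provides a finite separating collection of necks. Pass to a minimal subcollection, glue in caps by Proposition \ref{prop_glue}, and discard as prescribed. By Proposition \ref{prop_basic}(a), exactly one of any two facing caps is discarded, and the flow restarts with $H<\Htr$. Each time we remove a ball of radius $c/\Htr$ next to a trigger point. Since $K_0$ has finite volume, we reach time $T$ after finitely many steps.

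If $\L$ becomes extinct, we choose $T$ with $L_T=\emptyset$, and then $K_T=\emptyset$. Otherwise, let $\Sigma$ be the limit from Theorem \ref{thm_ehiz}(c), with each two-sheeted component replaced by its normal double cover. We describe graphs over $\Sigma$ by the normal exponential map of an auxiliary metric, which agrees with the given one along $\partial D$ and is a product near it. Free boundary mean curvature flow of graphs then becomes a quasilinear parabolic equation with homogeneous Neumann condition, of which $0$ is a solution. For large $t$, the surface $\partial L_t$ is the graph of a solution $v_t>0$, and $v_t\to0$ smoothly.

Fix $\eps_1>0$ such that the equation is uniformly parabolic when the $C^2$ norm is at most $\eps_1$. Given $\eps\ll\eps_1$, choose $T$ such that $\|v_t\|_{C^3}<\eps$ for $t\geq T-1$. By Propositions \ref{prop_conv} and \ref{prop_bounded}(a), after increasing $\Theta$, the surface $\partial K_T$ is the graph of a function $w_T$ with $\|w_T\|_{C^3}<\eps$ and $0<w_T<v_{T-1}$. Let $w_t$ be its evolution. By comparison,
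\begin{equation}\label{eq_sandwich}
0<w_t<v_{t-1}.
\end{equation}
As long as $\|w_t\|_{C^2}\leq\eps_1$, Schauder estimates bound $\|w_t\|_{C^{2,1/2}}$ independently of $t$ and $\eps$. Interpolating with \eqref{eq_sandwich} gives $\|w_t\|_{C^2}\leq\eps_1/2$ if $\eps$ is small enough. So $w_t$ exists for all $t\geq T$, with a curvature bound that is independent of $\HH$. For $\Theta$ large this bound is below $\Htr$, and no further surgery occurs. By \eqref{eq_sandwich} and the higher order estimates, $w_t\to0$ smoothly. This proves Theorem \ref{thm_main}.

Finally, since $H$ is uniformly bounded for $t\geq T$, Theorem \ref{thm_intro_can} follows from Theorems \ref{thm_can} and \ref{thm_est}.
\end{proof}

\begin{thebibliography}{EHIZ22}

\bibitem[And12]{And} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem[ADS20]{ADS} S.~Angenent, P.~Daskalopoulos, N.~Sesum, \emph{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. 192 (2020), 353--436.

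\bibitem[BC19]{BC} S.~Brendle, K.~Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. 217 (2019), 35--76.

\bibitem[BH16]{BH1} S.~Brendle, G.~Huisken, \emph{Mean curvature flow with surgery of mean convex surfaces in $\R^3$}, Invent. Math. 203 (2016), 615--654.

\bibitem[BH18]{BH2} S.~Brendle, G.~Huisken, \emph{Mean curvature flow with surgery of mean convex surfaces in three-manifolds}, J. Eur. Math. Soc. 20 (2018), 2239--2257.

\bibitem[DH22]{DH} J.~Daniels-Holgate, \emph{Approximation of mean curvature flow with generic singularities by smooth flows with surgery}, Adv. Math. 410 (2022); arXiv:2104.11647.

\bibitem[Ede20]{Ede} N.~Edelen, \emph{The free-boundary Brakke flow}, J. Reine Angew. Math. 758 (2020), 95--137.

\bibitem[EHIZ22]{EHIZ} N.~Edelen, R.~Haslhofer, M.~Ivaki, J.~Zhu, \emph{Mean convex mean curvature flow with free boundary}, Comm. Pure Appl. Math. 75 (2022), 767--817; arXiv:1911.01186.

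\bibitem[Has23]{Has0} R.~Haslhofer, \emph{Flows with surgery revisited}, arXiv:2305.16267.

\bibitem[Has26]{Has} R.~Haslhofer, \emph{Free boundary flow with surgery}, Geom. Topol. 30 (2026), 1--22; arXiv:2306.07714.

\bibitem[HKe23]{HKet} R.~Haslhofer, D.~Ketover, \emph{Free boundary minimal disks in convex balls}, arXiv:2307.01828.

\bibitem[HK17a]{HK0} R.~Haslhofer, B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546.

\bibitem[HK17b]{HK} R.~Haslhofer, B.~Kleiner, \emph{Mean curvature flow with surgery}, Duke Math. J. 166 (2017), 1591--1626.

\bibitem[Hea13]{Head} J.~Head, \emph{On the mean curvature evolution of two-convex hypersurfaces}, J. Differential Geom. 94 (2013), 241--266.

\bibitem[HS09]{HS} G.~Huisken, C.~Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. 175 (2009), 137--221.

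\bibitem[Lau13]{Lau} J.~Lauer, \emph{Convergence of mean curvature flows with surgery}, Comm. Anal. Geom. 21 (2013), 355--363.

\bibitem[Per03]{Per} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem[SW09]{SW} W.~Sheng, X.-J.~Wang, \emph{Singularity profile in the mean curvature flow}, Methods Appl. Anal. 16 (2009), 139--155.

\bibitem[Sta96]{Sta} A.~Stahl, \emph{Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition}, Calc. Var. Partial Differential Equations 4 (1996), 385--407.

\bibitem[Sz\'e26]{Sz} G.~Sz\'ekelyhidi, \emph{Mean convex flows with surgery}, arXiv:2606.00964.

\bibitem[Whi03]{W1} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\bibitem[Whi05]{W2} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.

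\end{thebibliography}

\end{document}
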